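\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newtheorem{nb}[theo]{Remark}
\def\R{\mathbb R}
\def\T{\mathbb T}
\def\Sp{\mathbb S}
\def\E{\mathbb E}
\def\Q{\mathcal Q}
\def\C{\mathcal C}
\def\K{\mathcal K}
\def\X{\mathcal X}
\def\G{\mathcal G}
\def\Ra{\mathcal R}
\def\m{\mathfrak m}
\def\Mo{\mathbf M}
\def\re{\mathrm e}
\def\d{\,\mathrm d}
\def\e{\varepsilon}
\def\g{\gamma}
\def\1{\mathbf 1}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\title[Haff's law far from equilibrium]{Haff's law for viscoelastic granular gases far from equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Boltzmann equation for viscoelastic hard spheres in a three-dimensional periodic box, with no restriction on the size of the data, the temperature or the box. We prove the following alternative. Either the local mass or energy degenerates relative to its spatial mean, or the solution is global, converges uniformly to a homogeneous Maxwellian in self-similar variables, and cools according to Haff's law with an explicit universal constant. Clusters and vortices of bounded contrast are therefore always transient. The second case holds on an open set of data, which contains all homogeneous data and all sufficiently dilute data of any shape. The main step is a control of the entropy for large solutions. It comes from a lower bound on the entropy production per collision that is uniform over all velocity scales.
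\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A force-free granular gas loses energy at every collision, and in general it does not stay uniform while it cools. In a large container the homogeneous state is unstable, and vortices and dense clusters appear \cite{GZ}. For viscoelastic grains, whose slow collisions are almost elastic, simulations and linear stability analysis have led to the prediction that these structures are \emph{transient} \cite{PBS,BSSP}. The gas should eventually become homogeneous again and follow Haff's law \cite{Haff,SP}.

In this paper we prove this prediction for the Boltzmann equation under one condition, which is also necessary for uniform convergence: the contrast of the mass and energy densities stays bounded. We assume nothing on the entropy, the Mach number or the derivatives of the solution, and no lower bound on the local temperature.

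\subsection{The Boltzmann equation for viscoelastic particles}
The density $f(t,x,v)\geq0$ of grains at $x\in\T^3=\R^3/\mathbb Z^3$ with velocity $v\in\R^3$ solves
\begin{equation}\label{BE}
\partial_tf+v\cdot\nabla_xf=\Q_\re(f,f),\qquad f(0)=f_{\rm in}.
\end{equation}
Two grains meeting with impact direction $n\in\Sp^2$ and impact speed $r=(v-v_*)\cdot n>0$ leave with velocities
\[
v'=v-s(r)n,\qquad v_*'=v_*+s(r)n,\qquad s(r):=\tfrac12(1+\re(r))\,r .
\]
The restitution coefficient satisfies $1-\re(r)\sim\mathfrak a r^\g$ as $r\to0$, with $\mathfrak a,\g>0$; see Definition \ref{def:e}. The physical value is $\g=\frac15$. With $\mathrm d\omega:=r_+\d n\d v_*\d v$, we have $\Q_\re(F,G)=\Q^+_\re(F,G)-F\nu[G]$, where
\[
\int\Q_\re^+(F,G)\varphi\d v=\int F(v)G(v_*)\varphi(v')\d\omega,\qquad
\nu[G](v):=\pi\int|v-v_*|G(v_*)\d v_* .
\]
Let $\rho=\int f\d v$. The mass $\m$, mean velocity $U$ and temperature $T$ are given by
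\[
\m=\iint f\d v\d x,\qquad \m U=\iint vf\d v\d x,\qquad 3\m T(t)=\iint|v-U|^2f\d v\d x .
\]
The first two are conserved, and $T$ decreases. By scaling, $\m$ is proportional to the side of the box measured in mean free paths. It is arbitrary here.

\subsection{Related literature and strategy}
For spatially homogeneous solutions, Haff's law was proved by Mischler and Mouhot \cite{MM} for constant $\re$. Alonso and Lods \cite{AL1,AL2} treated viscoelastic particles and also obtained convergence to a Maxwellian. The three-dimensional inhomogeneous results known to us are perturbative. They concern data near vacuum in $\R^3$ \cite{A}, weakly inhomogeneous heated gases \cite{Tr}, or small fluctuations of a nearly elastic gas \cite{ALT0}. The closest work, and our starting point, is that of Alonso, Lods and Tristani \cite{ALT}. In a box of side of order $\e^{-1}$, they consider $O(\e)$ perturbations of a Maxwellian with temperature of order $\e^{4/\g}$, and derive a hydrodynamic limit together with two-sided Haff bounds. They single out the lack of entropy control as the obstacle to a large-data theory.

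For elastic collisions, convergence of large solutions to equilibrium was obtained by compactness in \cite{D,Li}, and quantitatively, under uniform smoothness assumptions, by Desvillettes and Villani \cite{DV}. Imbert and Silvestre \cite{IS} reduced these assumptions, for non-cutoff kernels, to bounds on the local mass, energy and entropy. Our condition is modelled on theirs, with the entropy bound removed.

The new difficulty is that inelastic collisions contract phase volume, so that $\iint f\log f$ can grow. The gas could in principle approach a cold shear flow, with bounded density, infinite entropy and an energy that is never dissipated. We proceed as follows.
\begin{enumerate}[a)]
\item \textit{\textbf{Time counted in collisions:}} At late times each collision adds only $o(1)$ to the entropy. It is thus enough to understand time intervals with many collisions and almost no entropy production.
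\item \textit{\textbf{A local alternative:}} At each point, either the entropy production is comparable to the collision rate, or a fixed part of the mass has phase-space density of order $\theta^{-3}$ in a ball of radius of order $\theta$. Here $\theta$ is the local thermal speed, which may be arbitrarily small.
\item \textit{\textbf{Summation over scales:}} Free transport disperses such pieces unless they carry a fixed part of the total mass. The resulting errors involve the power $\frac43$ of their masses, and this is exactly the power that the collision rate controls. Hence one piece is macroscopic. It spreads over the torus and forces the whole gas into equilibrium.
\item \textit{\textbf{Pointwise convergence:}} A sublinear bound on $\Q_\re^+$ turns entropy decay into uniform convergence.
\end{enumerate}
Steps b) and c) are the main new ingredients. The classical tools are credited where they are used.

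\subsection{Self-similar change of variables}
By Galilean invariance we take $U=0$ in the proofs. Set
\[
g(\tau,x,w):=T(t)^{\frac32}f\big(t,x,\sqrt{T(t)}\,w\big),\qquad \frac{\mathrm d\tau}{\mathrm dt}=\sqrt T,\qquad \lambda:=-\frac{T'}{2T^{3/2}}\geq0 .
\]
Writing $\re_\theta(r):=\re(\theta r)$, we obtain
\begin{equation}\label{BEg}
\partial_\tau g+w\cdot\nabla_xg+\lambda\operatorname{div}_w(wg)=\Q_{\re_{\sqrt T}}(g,g).
\end{equation}
The scale $\sqrt T$ is an unknown of the problem.

\subsection{Notations and definitions}
We write $\jb v=(1+|v|^2)^{1/2}$, $M(w)=(2\pi)^{-3/2}e^{-|w|^2/2}$, and
\[
|F|_q:=\sup_v\jb v^q|F(v)|,\qquad \|f\|_q:=\sup_x|f(x,\cdot)|_q,\qquad \|F\|_{L^1_1}:=\int\jb v|F|\d v .
\]
Let $\X$ be the set of continuous functions $f\geq0$, $f\not\equiv0$, on $\T^3\times\R^3$ with $\|f\|_q<\infty$ for all $q$. Each $f_{\rm in}\in\X$ generates a unique maximal solution on an interval $[0,t_{\max})$ (Proposition \ref{prop:cauchy}). Its \emph{contrast} is
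\[
\K(t):=\sup_{x\in\T^3}\left(\frac{\rho}{\m}+\frac{\m}{\rho}+\frac1{\m T}\int|v-U|^2f\d v\right).
\]
We write $A\lesssim B$ for $A\leq CB$, and $A\simeq B$ for a two-sided bound. Constants may depend on $\re$ and on the bounds assumed in each statement, but never on a velocity scale.

\subsection{Main results}

\begin{theo}[\textit{\textbf{Haff's law for large data}}]\label{theo:main}
Let $\re$ be viscoelastic and let $f_{\rm in}\in\X$. Exactly one of the following holds.
\begin{enumerate}[(i)]
\item $\limsup_{t\to t_{\max}}\K(t)=\infty$.
\item The solution is global,
\begin{equation}\label{haff}
\lim_{t\to\infty}t^{\frac2{1+\g}}\,T(t)=\Big(\frac{1+\g}3\,\zeta\,\m\Big)^{-\frac2{1+\g}},\qquad
\zeta:=2^{2+\g}\sqrt\pi\,\Gamma\big(2+\tfrac\g2\big)\,\mathfrak a,
\end{equation}
and for every $q\geq 0$
\begin{equation}\label{unif}
\lim_{t\to\infty}\ \sup_{x,w}\,\jb w^q\Big|T(t)^{\frac32}f\big(t,x,U+\sqrt{T(t)}\,w\big)-\m M(w)\Big|=0 .
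\end{equation}
\end{enumerate}
\end{theo}

In case (ii) the density tends to $\m$, the local Mach number tends to zero, and the local temperature obeys \eqref{haff}, all uniformly in $x$. Let $\G\subset\X$ be the set of data for which (ii) holds. The next result involves no assumption on the solution.

\begin{theo}[\textit{\textbf{Stability and global solutions}}]\label{theo:open}
Let $\re$ be viscoelastic.
\begin{enumerate}[(a)]
\item $\G$ is open in $\X$ for the norm $\|\cdot\|_q$, for some $q$ depending only on $\g$.
\item $\G$ contains every spatially homogeneous element of $\X$.
\item For every $f_{\rm in}\in\X$ there is $\kappa_0>0$ such that $\kappa f_{\rm in}\in\G$ for $0<\kappa<\kappa_0$.
\end{enumerate}
\end{theo}

By (a) and (b), small perturbations of any homogeneous state return to Haff's law, however hot the state and however large the box. The data in (c) may have vacuum regions and any contrast or Mach number. Part (c) is not a scattering result, since every particle collides infinitely often on average. Perturbation of homogeneous solutions goes back to \cite{AEP} in the elastic case.

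\begin{nb}
We do not decide whether case (i) occurs. Density singularities are predicted by granular hydrodynamics for constant $\re$ \cite{FMAL}. Our proof gives no rate in \eqref{unif}, and it is written for the hard-sphere angular kernel only.
\end{nb}

\subsection{Outline of the paper}
Section \ref{sec:coll} contains the estimates that are local in $x$, including step b). Section \ref{sec:cauchy} gives the Cauchy theory and the first \emph{a priori} bounds. Section \ref{sec:ent} carries out steps a) and c). Theorems \ref{theo:main} and \ref{theo:open} are proved in Sections \ref{sec:haff} and \ref{sec:stab}. Appendix \ref{app} checks our assumptions for the physical law.

\section{Estimates on the collision operator}\label{sec:coll}

\subsection{Collision mechanism}

\begin{defi}\label{def:e}
A non-increasing $C^1$ function $\re:(0,\infty)\to(0,1)$ is \emph{viscoelastic} if:
\begin{enumerate}
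\item $\eta(r):=r\re(r)$ satisfies $\eta'>0$ and $\eta(r)\to\infty$ as $r\to\infty$;
\item $1-\re(r)\sim\mathfrak ar^\g$ as $r\to0$, for some $\mathfrak a,\g>0$;
\item $J:=\re\,\eta'$ satisfies $J(r)\to1$ as $r\to0$, and $\log(1/J(r))\lesssim1+r^2$.
\end{enumerate}
\end{defi}

For $\re$, and for every $\re_\theta$, we have $0<J\leq1$, $\frac12\leq s'\leq1$ and $\frac r2\leq s\leq r$. We put $\sigma:=r-s$. The map $(v,v_*,n)\mapsto(v',v_*',-n)$ is a bijection of $\{r>0\}$. It changes $r$ into $\eta(r)$ and has Jacobian $\eta'(r)$. Hence
\begin{equation}\label{jac}
\int\Phi(v',v_*')J\d\omega=\int\Phi(v,v_*)\d\omega .
\end{equation}
The constants in Lemmas \ref{lem:gain}, \ref{lem:conc} and \ref{lem:core} are the same for all $\re_\theta$, and we often drop the index from $\Q$.

\subsection{Strong form and bounds on the gain term}
Let $\Ra G(n,y)$ be the integral of $G$ over the plane $\{v\cdot n=y\}$. The incoming velocities producing $v$ are $p=v+sn$ and $p_*=v-\sigma n-z$ with $z\perp n$. This gives the Carleman representation
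\begin{equation}\label{carl}
\Q^+(F,G)(v)=\int_0^\infty\!\!\int_{\Sp^2}F(v+sn)\,\Ra G(n,v\cdot n-\sigma)\,r\d n\d r .
\end{equation}
We use two facts, the second for fixed $r$:
\begin{equation}\label{disint}
r\d r\d n\leq\frac{4\d p}{|p-v|},\qquad
\int_{\Sp^2}\Ra G(n,v\cdot n-\sigma)\d n=2\pi\int_{|p_*-v|>\sigma}\frac{G(p_*)}{|p_*-v|}\d p_* .
\end{equation}
The first follows from polar coordinates. The second holds because the image of $\mathrm dn$ under $n\mapsto n\cdot y$ has density $2\pi/|y|$ on $[-|y|,|y|]$. Part (i) of the next lemma is a form of the smoothing property of \cite{Li,BD}, and part (iv) follows the method of \cite{Ar2}.

\begin{lem}\label{lem:gain} The following estimates hold.
\begin{enumerate}[(i)]
\item $\|\Q^+(F,G)\|_{L^2}\lesssim\|F\|_{L^1}\|G\|_{\dot H^{-1}}\lesssim\|F\|_{L^1}\|G\|_{L^{6/5}}$.
\item $|\Q^+(F,G)(v)|\lesssim\jb v\,\|\jb\cdot F\|_{L^2}\|G\|_{\dot H^{-1}}^{1/2}\|G\|_{L^2}^{1/2}$.
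\item $|\Q^+(F,G)(v)|+|\Q^+(G,F)(v)|\lesssim\jb v^4|F|_4\int|G(p)|\,|p-v|^{-1}\d p$.
\item There is $q_0\geq8+\g$ such that, for $q\geq q_0$ and $G\geq0$,
\begin{align*}
\jb v^q\Q^+(G,G)&\leq\big(\tfrac12\nu[G]+C_q\|G\|_{L^1_1}\big)|G|_q,\\
\jb v^q\big|\Q^+(F,G)+\Q^+(G,F)\big|&\leq\big(\tfrac12\nu[G]+C_q\|G\|_{L^1_1}\big)|F|_q+C_q\|F\|_{L^1_1}|G|_{q+1}.
\end{align*}
\end{enumerate}
\end{lem}

\begin{proof}
By the Fourier slice theorem, $\|\Ra G\|_{L^2}\simeq\|G\|_{\dot H^{-1}}$ and $\|\partial_y\Ra G\|_{L^2}\simeq\|G\|_{L^2}$. If $F$ is the Dirac mass at $p$, then
\begin{equation}\label{kernel}
\Q^+(\delta_p,G)(p-sn)=\frac r{s^2}\,\frac{\mathrm dr}{\mathrm ds}\,\Ra G(n,p\cdot n-r).
\end{equation}
The squared $L^2$ norm of this function is at most $8\|\Ra G\|_{L^2}^2$. The Minkowski and Sobolev inequalities give (i).

For (ii), bound \eqref{carl} by $\int_{\Sp^2}\big(\int|F(v+sn)|r\d r\big)\sup_y|\Ra G(n,y)|\d n$. The first factor has $L^2(\Sp^2)$ norm $\lesssim\|\jb{\cdot-v}F\|_{L^2}$. For the second, use $\sup_y|\Ra G|^2\leq2\|\Ra G\|_{L^2_y}\|\partial_y\Ra G\|_{L^2_y}$.

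Part (iii) follows from \eqref{disint}, since $|\Ra F|\lesssim|F|_4$ and $|F(v+sn)|\lesssim|F|_4\jb v^4\jb s^{-4}$.

For (iv) we estimate $\Q^+(F,G)$, with $F,G\geq0$, in three regions. Implicit constants are independent of $q$.

\emph{Region 1: $|v|\geq q$ and $|p|\leq|v|/q$.} The components of $v$ and $p$ orthogonal to $n$ agree, so $v\cdot n-\sigma\leq-(1-\frac1q)|v|$. The plane integral of $G$ is therefore $\lesssim q^{-1}|G|_q|v|^{2-q}$. By \eqref{disint} the contribution is $\lesssim q^{-1}\|F\|_{L^1}|G|_q\jb v^{1-q}$.

\emph{Region 2: $|v|\geq q$ and $|p_*|\leq|v|/q$.} Let $y=v-p_*$. Since $y\cdot n=\sigma\geq0$, we have $|p-p_*|^2\geq|y|^2+s^2$, and so $|p|\geq(1-\frac2q)(|y|^2+s^2)^{1/2}$. Bound $F(p)$ accordingly, use the identity in \eqref{disint}, and integrate in $r$. The contribution is $\lesssim q^{-1}\|G\|_{L^1}|F|_q\jb v^{1-q}$.

\emph{Region 3: the rest.} Here $\jb v\leq C_q\min(\jb p,\jb{p_*})$. On $\{|z|\leq r\}$, bound $G$ by $C_q|G|_q\jb v^{-q}$ and note that the disc has area $\lesssim|p-v|^2$. On $\{|z|>r\}$, bound $F$ in the same way and note that $r\leq|p_*-v|$. By \eqref{disint} the contribution is at most $C_q\jb v^{-q}\big(\|F\|_{L^1_1}|G|_q+\|G\|_{L^1_1}|F|_q\big)$.

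In Regions 1 and 2 we may use the norm $|\cdot|_{q+1}$ instead, which gains a factor $\jb v^{-1}$. Since $\nu[G]\geq\pi|v|\|G\|_{L^1}-\pi\|G\|_{L^1_1}$, both inequalities follow for large $q$.
\end{proof}

\subsection{Entropy production}
For $F\geq0$ define the collision rate, the energy loss, the entropy source and the entropy production by
\begin{gather*}
N(F):=\int FF_*\d\omega,\qquad W(F):=\frac18\int FF_*(1-\re^2)r^2\d\omega,\\
S(F):=\frac12\int FF_*\log\frac1J\d\omega,\qquad D(F):=\frac12\int FF_*\,\psi\Big(\frac{JF'F_*'}{FF_*}\Big)\d\omega .
\end{gather*}
Here $\psi(z)=z-1-\log z\geq(\sqrt z-1)^2$, and the last integrand is $JF'F'_*$ where $FF_*=0$. By \eqref{jac}, formally $\int\Q(F,F)\log F=S-D$; this is a variant of the identity in \cite{GPV}. Also by \eqref{jac}, and by the Cauchy--Schwarz inequality,
\begin{equation}\label{QL1}
\|\Q(F,F)\|_{L^1}\leq\int|FF_*-JF'F_*'|\d\omega\lesssim\sqrt{D(F)N(F)} .
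\end{equation}
For the fixed law $\re$, Definition \ref{def:e} gives, for each $\delta>0$,
\begin{equation}\label{source}
S(F)\leq\delta N(F)+C_\delta W(F).
\end{equation}
If $F$ has mass $\rho$ and mean velocity $u$, its \emph{thermal speed} is $\theta:=\rho^{-1}\int|v-u|F\d v$. The Jensen and triangle inequalities give
\begin{equation}\label{Ntheta}
\pi\rho^2\theta\leq N(F)\leq2\pi\rho^2\theta .
\end{equation}

\begin{lem}\label{lem:conc}
Let $F\geq0$ have mass at most $\Lambda$. For all large $K$,
\begin{equation}\label{conc1}
\int_{\{F>K,\ F_*>K\}}FF_*\d\omega\lesssim D(F)+K^{-\frac1{25}} .
\end{equation}
If moreover $|\{F\geq c\}|\geq c$ for some $c>0$, then, with constants depending also on $c$,
\begin{equation}\label{conc2}
\int_{\{F>K\}}F\log F\d v\lesssim D(F)+K^{-\frac1{25}} .
\end{equation}
\end{lem}

\begin{proof}
For a large dyadic number $A$, consider the collisions with
\[
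A<\max(F,F_*)\leq2A,\qquad\min(F,F_*)\geq A^{-1/12}.
\]
If $\max(F',F_*')\leq A^{5/12}$, the argument of $\psi$ is at most $A^{-1/12}$, so $\psi\gtrsim\log A$. Otherwise $v'$ or $v_*'$ lies in $Z=\{F>A^{5/12}\}$. With $G=F\1_{F\leq2A}$, Lemma \ref{lem:gain}(i) bounds the rate of these collisions by
\[
2\int_Z\Q^+(G,G)\d v\lesssim|Z|^{\frac12}\|G\|_{L^{6/5}}\lesssim A^{-\frac5{24}+\frac16}=A^{-\frac1{24}} .
\]
Summing over $A\geq K/2$, we find that the integral of $FF_*\log\max(F,F_*)$ over all the collisions considered is $\lesssim D(F)+K^{-1/25}$. This contains \eqref{conc1}. For large $K$ it also covers all pairs with $F>K$ and $F_*\geq c$. Since $\int_{\{F_*\geq c\}}|v-v_*|F_*\d v_*\gtrsim1$ for every $v$, we obtain \eqref{conc2}.
\end{proof}

The next lemma is the local alternative of step b). Note that no moment beyond the first is used.

\begin{lem}\label{lem:core}
For each $\Lambda\geq1$ there is $c_0\in(0,1)$ with the following property. If $\Lambda^{-1}\leq\rho\leq\Lambda$ and $D(F)\leq c_0N(F)$, then
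\[
\big|\big\{v:\ |v-u|\leq\theta/c_0,\ \ c_0\leq\theta^3F(v)\leq1/c_0\big\}\big|\geq c_0\theta^3 .
\]
\end{lem}

\begin{proof}
Translating and dilating, which replaces $\re$ by $\re_\theta$ and preserves $D/N$, we assume $u=0$ and $\theta=1$. Then $N\simeq1$ and $\nu[F]\lesssim\jb v$.

\emph{Step 1: the tail.} Let $1/\delta$ be a large integer. Among the radii $R=10^{4i}/\delta$, $1\leq i\leq1/\delta$, choose one for which the shell $\Sigma=\{R/100<|v|\leq100R\}$ satisfies $\int_\Sigma|v|F\leq\rho\delta$. Call $v$ slow if $|v|\leq R/100$ and fast if $|v|>100R$. For $\varphi=\1_{|v|>R}$ we have
\[
\int\Q(F,F)\varphi\d v=\frac12\int FF_*\,\Delta\varphi\d\omega,\qquad\Delta\varphi:=\varphi'+\varphi_*'-\varphi-\varphi_* .
\]
For two slow particles, $\Delta\varphi=0$. Collisions involving $\Sigma$, or two fast particles, have total rate $O(\delta)$.

Let $v$ be fast and $v_*$ slow. Conservation of momentum gives $\Delta\varphi\geq0$. If moreover $\frac14\leq r/|v-v_*|\leq\frac12$, both outgoing velocities are at distance at least $|v-v_*|/8$ from $v_*$, so $\Delta\varphi=1$. The slow particles have mass at least $\rho/2$. With \eqref{QL1} we conclude that
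\[
\int_{|v|>100R}|v|F\d v\lesssim\delta+\sqrt{D(F)} .
\]

\emph{Step 2.} Fix $K$ large. For small $D(F)$, \eqref{conc1} gives $\frac12N\leq2\int_{\{F\leq K\}}F\nu[F]$, and hence $\int_{\{F\leq K\}}\jb vF\gtrsim1$. Fix $\delta$ small. By Step 1, the set $\{F\leq K,\ |v|\leq100R\}$ carries a mass bounded below in terms of $\Lambda$, provided $D(F)$ is small. Removing the points where $F<c_0$ removes at most half of this mass if $c_0$ is small. The lemma follows.
\end{proof}

\begin{lem}\label{lem:maxw}
Let $\theta_k\to0$. Let $F_k\geq0$ satisfy $\int\jb v^4F_k\lesssim1$ and $|\{F_k\geq c\}|\geq c$, and let $D(F_k)\to0$, where $D$ is computed with $\re_{\theta_k}$. Then a subsequence of $(F_k)$ converges in $L^1$ to a Maxwellian.
\end{lem}

\begin{proof}
By \eqref{conc2}, a subsequence converges weakly in $L^1$ to a function $F\neq0$ with finite entropy and finite fourth moment. Write $\Q_k$ for $\Q_{\re_{\theta_k}}$ and $\Q_{\rm el}$ for the elastic operator. We claim that $\Q_k^+(F_k,F_k)\to\Q^+_{\rm el}(F,F)$ strongly in $L^1$.

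Let $G\in C_c(\R^3)$. In \eqref{kernel} we have $r\to s$ and $\mathrm dr/\mathrm ds\to1$ locally uniformly as $k\to\infty$. Thus the $L^1$-valued maps $p\mapsto\Q_k^+(\delta_p,G)$ converge locally uniformly to a continuous map, and their norms are $O(\jb p)$. It follows that $\Q_k^+(F_k,G)\to\Q^+_{\rm el}(F,G)$ in $L^1$. This extends to $G\in L^1_1$, because $\|\Q^+(F,G)\|_{L^1}\lesssim\|F\|_{L^1_1}\|G\|_{L^1_1}$.

Now let $G_k=\min(F_k,K)\1_{|v|\leq K}$. Along a subsequence, $G_k$ converges to some $G$ weakly in $L^2$, hence strongly in $\dot H^{-1}$. By Lemma \ref{lem:gain}(i), $\Q_k^+(F_k,G_k-G)\to0$ in $L^2$, and also in $L^1$ since its second moment is bounded. For large $K$ and $k$, both $F_k-G_k$ and $F-G$ are small in $L^1_1$. This proves the claim.

By \eqref{QL1}, $F_k\nu[F_k]$ has the same strong limit. Since $\nu[F_k]\to\nu[F]>0$ locally uniformly, $F_k\to F$ in $L^1$ and $\Q_{\rm el}(F,F)=0$. A stationary solution of the elastic equation with finite entropy and fourth moment is a Maxwellian \cite{Ar1}.
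\end{proof}

\section{Cauchy theory and \emph{a priori} estimates}\label{sec:cauchy}

\subsection{Cauchy theory}
Solutions are continuous and nonnegative, solve \eqref{BE} along characteristics, and have all norms $\|f(t)\|_q$ locally bounded in time.

\begin{prop}\label{prop:cauchy}
Each $f_{\rm in}\in\X$ generates a unique maximal solution. For $q\geq q_0$,
\begin{equation}\label{apriori}
\|f(t)\|_q\leq2\|f_{\rm in}\|_q\exp\Big(C_q\int_0^t\sup_x\|f\|_{L^1_1}\Big).
\end{equation}
In particular $\sup_x\|f\|_{L^1_1}$ is unbounded as $t\to t_{\max}$ if $t_{\max}<\infty$. If $\tilde f\geq0$ solves \eqref{BE} up to an error $\Xi$, then
\begin{equation}\label{stab}
\|(f-\tilde f)(t)\|_q\leq2\Big(\|(f-\tilde f)(0)\|_q+\int_0^t\|\Xi\|_q\Big)\exp\Big(C_q\int_0^t\|f+\tilde f\|_{q+1}\Big).
\end{equation}
The constants are unchanged if $v\cdot\nabla_x$ is multiplied by a constant.
\end{prop}

\begin{proof}
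Let $y\geq0$ be bounded and satisfy, along characteristics,
\[
y'\leq-\nu y+\big(\tfrac12\nu+a(t)\big)\|y(t)\|_{L^\infty}+\xi(t),\qquad \nu,a,\xi\geq0 .
\]
Put $\tilde y=y\exp(-2\int a)$ and let $B$ be its supremum up to time $t$. Then $\tilde y'\leq(\nu+2a)(\frac B2-\tilde y)+\xi$, so $B\leq\|y(0)\|_{L^\infty}+\frac B2+\int\xi$. With $y=\jb v^qf$ and Lemma \ref{lem:gain}(iv), this gives \eqref{apriori}. For \eqref{stab}, take $y=\jb v^q|F|$ with $F=f-\tilde f$, and use $\Q(f,f)-\Q(\tilde f,\tilde f)=\Q(F,G)+\Q(G,F)$, where $G=\frac12(f+\tilde f)$.

Both estimates remain valid when $\Q$ is multiplied by a cutoff $\chi(v/R)\in[0,1]$. The truncated equation has nonnegative solutions by Picard iteration. By \eqref{apriori} they exist, and are bounded in every norm, on a time interval that depends only on $\|f_{\rm in}\|_{q_0}$. By \eqref{stab}, with $\|\Xi\|_q=O(1/R)$, they converge as $R\to\infty$. Uniqueness and the continuation criterion follow from the two estimates.
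\end{proof}

\subsection{Entropy and moments}
From now on $N(t)$, $W(t)$, $S(t)$, $D(t)$ denote the integrals over $\T^3$ of the local functionals, and $\Mo_k:=\iint|v|^kf$. We work under the bounds
\begin{equation}\label{H}
\Lambda^{-1}\leq\rho(t,x)\leq\Lambda,\qquad\int|v|^2f(t,x,v)\d v\leq\Lambda T(t).
\end{equation}
They imply
\begin{equation}\label{energy}
N\lesssim\sqrt T,\qquad-\tfrac32\m T'=W\lesssim\Mo_{3+\g}.
\end{equation}
Let $H=\iint f\log f$, and define the relative entropy
\[
h:=\iint g\log\frac g{\m M}\d w\d x=H+\tfrac32\m\log T+\text{const}\geq0 .
\]
For $t_0\leq t_1$ we have
\begin{equation}\label{Hthm}
H(t_1)+\int_{t_0}^{t_1}D\leq H(t_0)+\int_{t_0}^{t_1}S,\qquad h(t_1)+\int_{t_0}^{t_1}D\leq h(t_0)+\int_{t_0}^{t_1}S .
\end{equation}
To prove the first inequality, test \eqref{BE} with $\log(f+\delta)$ and let $\delta\to0$. Fatou's lemma applies because the symmetrized collision integrand is bounded above by $ff_*(C+|\log f|+|\log f_*|)$. The second inequality follows since $T$ decreases.

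\begin{lem}\label{lem:mom}
If \eqref{H} holds on $[0,\infty)$, then $\int_0^\infty N\d t=\infty$ and $\Mo_{4+\g}\lesssim T^{(4+\g)/2}$, with a constant depending on the solution.
\end{lem}

\begin{proof}
Comparison with the density proportional to $e^{-|v-u|/\theta}$ gives $\int f\log f\d v\geq-C-3\rho\log\theta$. By Jensen's inequality and \eqref{Ntheta}, $H\geq-C-3\m\log N$. If $N$ were integrable, $H$ would be bounded above by \eqref{Hthm}, \eqref{source} and \eqref{energy}. Then $N$ would be bounded below, a contradiction.

Let $k=4+\g$. We use the Povzner inequality
\[
\int_{\Sp^2}\big(|v'|^k+|v_*'|^k-|v|^k-|v_*|^k\big)r_+\d n\leq-c\big(|v|^{k+1}+|v_*|^{k+1}\big)+C\big(|v|^k|v_*|+|v||v_*|^k\big).
\]
To check it, regard $s/r\in[\frac12,1]$ as an arbitrary function of $n$, and reduce to $|v_*|\leq|v|=1$. At $v_*=0$ the integrand is nonpositive, and it is at most $-c$ when $\frac14\leq r\leq\frac12$. It is also Lipschitz in $v_*$, which gives the inequality. With \eqref{H} we obtain $\Mo_k'\leq-c\Mo_{k+1}+C\sqrt T\,\Mo_k$.

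Put $Z=(\Mo_k/\Mo_2)^{1/(k-2)}$; we must show $Z\lesssim\sqrt T$. H\"older's inequality gives $\Mo_{k+1}\geq Z\Mo_k$ and $\Mo_{3+\g}\leq Z^{1+\g}\Mo_2$. Hence
\[
(\log\Mo_k)'\leq C\sqrt T-cZ,\qquad 0\leq-(\log T)'\leq CZ^{1+\g}.
\]
If $\inf T>0$, the first inequality bounds $\Mo_k$, and we are done. Suppose $T\to0$. For a small fixed $z_0$, both $(\log Z)'$ and $(\log(Z/\sqrt T))'$ are at most $C'\sqrt T-c'Z$ whenever $Z\leq z_0$. So for large times the region $Z\leq z_0$ is forward invariant, and $Z/\sqrt T$ stays bounded in it. If $Z>z_0$ for all large times, then $\Mo_k$ and $T\lesssim\Mo_k$ decay exponentially. Then $N$ is integrable by \eqref{energy}, which we have excluded.
\end{proof}

\section{Decay of the relative entropy}\label{sec:ent}

We study time intervals $I=[t_0,t_1]$ on which, for some large $L$,
\begin{equation}\label{quiet}
\int_IN\d t=L,\qquad\int_ID\d t\leq L^{-3}.
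\end{equation}
Both integrals are invariant under a change of the velocity unit and the corresponding time unit. By \eqref{QL1},
\begin{equation}\label{flux}
\int_I\|\Q(f,f)\|_{L^1_{x,v}}\d t\lesssim L^{-1}.
\end{equation}
Thus $f$, and every Lipschitz truncation of $f$, is within $O(1/L)$ in $L^1$ of a solution of free transport. The length of $I$ and the speeds at which the collisions occur are not yet known.

\subsection{Free transport}
The following is a global-in-time form of the averaging lemma of \cite{GLPS}.

\begin{lem}\label{lem:free}
Let $b\in L^2(\T^3\times\R^3)$ have its velocity support in a cube of side $\Theta$. Set $\varrho(t,x)=\int b(x-tv,v)\d v$ and $\mu=\iint b$. Then
\begin{equation}\label{mix}
\int_\R\|\varrho(t)-\mu\|_{L^3(\T^3)}^2\d t\lesssim\Theta^2\|b\|_{L^2}^2 .
\end{equation}
If $0\leq b\lesssim\Theta^{-3}$ and $\mu\leq c/2$, then, with a constant depending on $c$,
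\begin{equation}\label{dense}
\Theta\int_\R|\{x:\varrho(t,x)\geq c\}|\d t\lesssim\mu^{\frac43}.
\end{equation}
\end{lem}

\begin{proof}
For $k\in\mathbb Z^3\setminus\{0\}$ we have $\hat\varrho(t,k)=\int\hat b(k,v)e^{-2\pi itk\cdot v}\d v$. Plancherel's theorem in $t$, and the Cauchy--Schwarz inequality on planes orthogonal to $k$, give $|k|\int|\hat\varrho|^2\d t\lesssim\Theta^2\|\hat b(k,\cdot)\|_{L^2}^2$. Summing and using $H^{1/2}\subset L^3$ proves \eqref{mix}. For $\Omega(t)=\{\varrho(t)\geq c\}$ we deduce $\int|\Omega|^{2/3}\d t\lesssim\mu/\Theta$. Since $|\Omega|\lesssim\mu$, \eqref{dense} follows.
\end{proof}

\subsection{Summation over scales}
Let $c_0$ be as in Lemma \ref{lem:core}. Fix a smooth function $\beta$ supported in $[c_0/16,2/c_0]$, with $0\leq\beta(z)\leq z$ and $\beta(z)=z$ on $[c_0/8,1/c_0]$. For each dyadic cube $\C\subset\R^3$, of any side $\Theta_\C\in2^{\mathbb Z}$, put
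\[
b_\C:=\Theta_\C^{-3}\beta(\Theta_\C^3f)\,\1_\C(v),\qquad\varrho_\C:=\int b_\C\d v,\qquad\mu_\C(t):=\int\varrho_\C\d x .
\]
For $I'\subset I$ let $\phi_\C(I'):=\int_{I'}\|(\partial_t+v\cdot\nabla_x)b_\C\|_{L^1}\d t$. At each point $(t,x,v)$ only boundedly many cubes are involved. Hence, under \eqref{quiet},
\begin{equation}\label{overlap}
\sum_\C b_\C\lesssim f,\qquad\sum_\C\phi_\C(I)\lesssim L^{-1}.
\end{equation}
Since $b_\C\lesssim\Theta_\C^{-3}$, we have $\int|v-u|b_\C\d v\gtrsim\Theta_\C\varrho_\C^{4/3}$ for every $u\in\R^3$. Take for $u$ the local mean velocity, sum over $\C$, and use \eqref{Ntheta} and Jensen's inequality in $x$. When $\Lambda^{-1}\leq\rho\leq\Lambda$ this gives
\begin{equation}\label{bath}
\sum_\C\Theta_\C\,\mu_\C(t)^{\frac43}\lesssim N(t).
\end{equation}

\begin{prop}\label{prop:cube}
Assume $\Lambda^{-1}\leq\rho\leq\Lambda$ on $I$, and \eqref{quiet} with $L$ large in terms of $\Lambda$. Then there is a cube $\C$ such that $\Theta_\C|I|\gtrsim L$ and $\mu_\C(t)\gtrsim1$ for all $t\in I$.
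\end{prop}

\begin{proof}
At a point $(t,x)$ where $D(f)\leq c_0N(f)$, choose a dyadic $\Theta\in(\theta/2,\theta]$. The set given by Lemma \ref{lem:core} has mass at least $c_0^2$. It is covered by boundedly many cubes of side $\Theta$, and $\beta(\Theta^3f)=\Theta^3f$ on it. So one of these cubes has $\varrho_\C(t,x)\geq2c_1$, where $c_1=c_1(\Lambda)>0$. With $\Omega_\C(t):=\{x:\varrho_\C\geq2c_1\}$, we infer from \eqref{Ntheta} that
\begin{equation}\label{count}
L\lesssim L^{-3}+\sum_\C\Theta_\C\int_I|\Omega_\C(t)|\d t .
\end{equation}

Call $\C$ \emph{light} if $\sup_I\mu_\C\leq c_1/2$. For such a cube, cut $I$ into blocks of length $\sqrt L/\Theta_\C$, the last one possibly shorter. On a block $I'$ starting at $t'$, the function $b_\C$ is within $\phi_\C(I')$ in $L^1$ of the free evolution of $b_\C(t')$. Chebyshev's inequality and \eqref{dense} give
\[
\Theta_\C\int_{I'}|\Omega_\C|\d t\lesssim\mu_\C(t')^{\frac43}+\sqrt L\,\phi_\C(I').
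\]
On a complete block,
\[
\mu_\C(t')^{\frac43}\lesssim\frac1{\sqrt L}\int_{I'}\Theta_\C\,\mu_\C(t)^{\frac43}\d t+\phi_\C(I').
\]
On the last block, $\mu_\C(t')^{4/3}\lesssim\mu_\C(t_0)+\phi_\C(I)$. We sum over blocks and over light cubes, using \eqref{overlap} and \eqref{bath}. The light cubes contribute $O(\sqrt L)$ to \eqref{count}.

Every other cube has $\mu_\C\geq c_1/4$ throughout $I$, by \eqref{overlap}. There are therefore boundedly many of them, and each contributes at most $\Theta_\C|I|$. One of them must satisfy $\Theta_\C|I|\gtrsim L$.
\end{proof}

\subsection{A lower bound at every point}
Closeness in $L^1$ does not control the entropy of small, very cold regions. The next lemma, in the spirit of \cite{Mo}, shows that the bulk of the gas reaches all of them.

\begin{lem}\label{lem:pos}
For each $\Lambda$ there is $c_2>0$ with the following property. Let $f$ solve \eqref{BE} on $[-2,0]$ with any law $\re_\theta$. Assume $\m\geq\Lambda^{-1}$, $\sup_x\|f\|_{L^1_1}\leq\Lambda$ and $\|f-\m M\|_{L^1_{x,v}}\leq c_2$ on this interval. Then $|\{v:f(0,x,v)\geq c_2\}|\geq c_2$ for every $x$.
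\end{lem}

\begin{proof}
Let $|v|\leq1$ and $G=(\m M-f)_+\leq\m M$. Restricting \eqref{carl} to $1\leq r\leq2$ shows that $\Q^+(M,M)(v)\gtrsim1$. By positivity and Lemma \ref{lem:gain}(iii),
\[
\Q^+(f,f)\geq\Q^+(\m M,\m M)-\Q^+(G,\m M)-\Q^+(\m M,G)\geq c-C\|G\|_{L^1_v}^{1/2}.
\]
Since $\nu[f](v)\lesssim1$, Duhamel's formula gives
\[
f(0,x,v)\geq c'-C\int_1^2\|G(-t,x-tv,\cdot)\|_{L^1}^{1/2}\d t .
\]
For $1\leq t\leq2$, the image of Lebesgue measure on the unit ball under $v\mapsto x-tv\in\T^3$ has bounded density. So the last term has integral $O(\sqrt{c_2})$ over the unit ball. Chebyshev's inequality concludes the proof.
\end{proof}

\subsection{Small entropy production forces equilibrium}

\begin{prop}\label{prop:rigid}
For all $\Lambda$ and $\e>0$ there is $L$ with the following property. If \eqref{H} and $\Mo_4\leq\Lambda T^2$ hold on an interval $I$ satisfying \eqref{quiet}, then $\inf_Ih<\e$.
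\end{prop}

\begin{proof}
We take a sequence of solutions and intervals with $L\to\infty$, and show that $\inf_Ih\to0$ along a subsequence. We omit the index. We may assume that the masses converge, and we write $\E$ for the average over $I\times\T^3$.

\emph{Step 1: there is only one scale.} By \eqref{flux}, the marginal $\int f\d x$ varies by $O(1/L)$ in $L^1$ over $I$. With the bound on $\Mo_4$, this gives $T(t_1)/T(t_0)\to1$. We take $\vartheta:=\sqrt{T(t_0)}$ as the velocity unit. Then $T=1+o(1)$, the restitution law is $\re_\vartheta$, and $N\lesssim1$. In particular $|I|\gtrsim L$.

Let $\C$ be the cube of Proposition \ref{prop:cube}, with side $\Theta$ and centre $v_0$. By \eqref{bath}, $\Theta\lesssim1$, and the energy bound gives $|v_0|\lesssim1$. Since $\Theta|I|\gtrsim L$, \eqref{mix} and \eqref{overlap} yield
\begin{equation}\label{spread}
\E\,|\varrho_\C-\mu_\C(t_0)|\lesssim L^{-1/2}.
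\end{equation}
Put $Y(t,x)=\int|v-v_0|f\d v$. Then $Y\lesssim1$ by \eqref{H}. Since the total momentum vanishes, $\int Y\d x\geq\frac12\Mo_1$, and $\Mo_1\gtrsim1$ by H\"older's inequality. Moreover
\[
N(t)\geq\iint b_\C\,\nu[f]\d v\d x\geq\pi\int\varrho_\C Y\d x-C\Theta .
\]
Averaging in time and using \eqref{spread}, we get $1\lesssim L/|I|+\Theta$. Since $L/|I|\lesssim\Theta$, it follows that $\Theta\simeq1$.

On the support of $b_\C$ we have $f\simeq1$. Hence \eqref{spread} shows that, for some $c>0$,
\begin{equation}\label{good}
|\{v:f(t,x,v)\geq c\}|\geq c
\end{equation}
outside a subset of $I\times\T^3$ of relative measure $o(1)$. Where \eqref{good} holds, $W(f)\gtrsim1-\re(c'\vartheta)$ for some $c'>0$. The total energy loss is bounded and $|I|\to\infty$, so $\re(c'\vartheta)\to1$. This means that $\vartheta\to0$.

\emph{Step 2: weak homogeneity.} We have $\E D(f)\to0$. By \eqref{good} and \eqref{conc2},
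\[
\limsup\E\int(f-K)_+\d v\lesssim K^{-1/25}.
\]
By \eqref{flux}, the same bound holds for $\iint(f(t_0)-K)_+$. For $\varphi\in C_c(\R^3)$, apply \eqref{mix} to $\varphi\min(f(t_0),K)$, use \eqref{flux}, and then let $K\to\infty$. We obtain
\[
\E\Big|\int\varphi f\d v-\iint\varphi f(t_0)\d v\d x\Big|\to0 .
\]
Along a subsequence, $\int f(t_0)\d x$ converges weakly to a measure $F_\infty$ with zero mean, unit temperature and the limiting mass. Thus $f(t,x,\cdot)$ converges weakly to $F_\infty$, in probability with respect to $(t,x)$.

\emph{Step 3: strong convergence.} We claim that $\E\|f-\m M\|_{L^1_v}\to0$. If not, along a subsequence $\|f-\m M\|_{L^1_v}$ is bounded below on a set of probability bounded below. In this set we can choose, for each member of the sequence, a point $(t,x)$ such that the functions $F=f(t,x,\cdot)$ satisfy \eqref{good}, have bounded fourth moments, converge weakly to $F_\infty$, and have $D(F)\to0$. By Lemma \ref{lem:maxw} a subsequence converges strongly to a Maxwellian. This Maxwellian is $F_\infty$, which contradicts the choice of the points.

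By \eqref{flux}, $\|f(t)-\m M\|_{L^1_{x,v}}$ varies by $O(1/L)$ over $I$. It therefore tends to zero uniformly on $I$.

\emph{Step 4: the entropy.} Choose $t\in[t_0+2,t_1]$ with $D(t)\to0$. By Lemma \ref{lem:pos}, estimate \eqref{conc2} applies at \emph{every} $x$. Hence
\[
\limsup\iint_{\{f>K\}}f\log f\d v\d x\lesssim K^{-1/25}
\]
at time $t$. The nonnegative function $f\log\frac f{\m M}-f+\m M$ tends to zero in measure. It is bounded by $f\log_+f+C\jb v^2f+\m M$, which is uniformly integrable and tight. Its integral therefore tends to zero, and this integral is at least $h(t)$.
\end{proof}

\begin{cor}\label{cor:ent}
For all $\Lambda$ and $\e>0$ there is $\delta>0$ with the following property. Assume that \eqref{H} and $\Mo_4\leq\Lambda T^2$ hold on an interval starting at $t_0$, and that $T$ decreases by at most $\delta$ on it.
\begin{enumerate}[(a)]
\item If $h(t_0)\leq2\e$, then $h\leq3\e$ on the whole interval.
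\item If the interval is $[t_0,\infty)$, then $\limsup_{t\to\infty}h\leq3\e$, whatever the value of $h(t_0)$.
\end{enumerate}
\end{cor}

\begin{proof}
Take $L$ from Proposition \ref{prop:rigid}. Cut the interval into consecutive pieces with $\int N=L$, the last one possibly incomplete. By \eqref{source} and \eqref{energy}, for small $\delta$ each piece satisfies $\int S\leq\min(\e,\frac12L^{-3})$. By \eqref{Hthm}, $h$ increases by at most $\e$ within a piece.

Consider a complete piece. If $\int D>L^{-3}$, then $h$ decreases across it by at least $\frac12L^{-3}$. Otherwise Proposition \ref{prop:rigid} applies, and $h\leq2\e$ at its end. This proves (a) by induction. In case (b) there are infinitely many complete pieces, by Lemma \ref{lem:mom}. As $h\geq0$, the second possibility must occur, and (a) applies from then on.
\end{proof}

\section{Uniform convergence and Haff's law}\label{sec:haff}

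We now use \eqref{BEg}, whose characteristics are $\dot x=w$, $\dot w=\lambda w$. By \eqref{energy},
\begin{equation}\label{lambda}
\lambda\lesssim T^{\g/2}\iint|w|^{3+\g}g\d w\d x .
\end{equation}

\begin{lem}\label{lem:sup}
Let $q\geq q_0$. Assume that \eqref{H}, $\nu[g]\geq\jb w/\Lambda$ and $\lambda\leq(10q\Lambda)^{-1}$ hold on $[0,\tau]$. Then $\|g(\tau)\|_q\leq\max\big(\|g(0)\|_q,C(q,\Lambda)\big)$.
\end{lem}

\begin{proof}
Let $B=\sup_{[0,\tau]}\|g\|_q$. Along characteristics, $y=\jb w^qg$ satisfies
\[
y'\leq-\tfrac9{10}\nu[g]\,y+\jb w^q\Q^+(g,g).
\]
For $|w|\geq R(q,\Lambda)$ the last term is at most $\frac23\nu[g]B$, by Lemma \ref{lem:gain}(iv). For $|w|\leq R$ we use Lemma \ref{lem:gain}(ii). By \eqref{H}, $\|\jb\cdot g\|_{L^2}\lesssim B^{1/2}$ and $\|g\|_{L^{6/5}}\lesssim B^{1/6}$, so the term is $\lesssim B^{\frac12+\frac1{12}+\frac14}=B^{5/6}$. Hence $B\leq\max\big(\|g(0)\|_q,\frac{20}{27}B,CB^{5/6}\big)$.
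\end{proof}

We pass from $L^1$ to $L^\infty$ by iterating Duhamel's formula, as in \cite{Guo}.

\begin{lem}\label{lem:unif}
Let $q\geq q_0$. Let $g_k$ be rescaled solutions on $[0,\tau_k]$ satisfying \eqref{H}, $\nu[g_k]\geq\Lambda^{-1}$ and $\|g_k\|_{q+1}\leq A$. Put $G_k=g_k-\m_kM$, and assume that $T_k(0)\to0$ and $\sup_\tau\|G_k\|_{L^1_{x,w}}\to0$. If $\tau_k\to\infty$, or if $\|G_k(0)\|_0\to0$, then $\|G_k(\tau_k)\|_q\to0$.
\end{lem}

\begin{proof}
We omit the index. By \eqref{lambda}, $\lambda\to0$ uniformly. Along characteristics,
\[
G'+(3\lambda+\nu[g])G=\Q^+(G,g)+\Q^+(\m M,G)-\m M\nu[G]+\m^2\Q(M,M)-\lambda\m\operatorname{div}_w(wM).
\]
The last two terms tend to zero locally uniformly, by \eqref{carl} and because $T\to0$. For $|w|\leq R$, Lemma \ref{lem:gain}(iii) and the Cauchy--Schwarz inequality bound the other three by $C_R\|G\|_{L^1_w}^{1/2}$. Backward characteristics stay in $\{|w|\leq R\}$. Therefore
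\begin{equation}\label{duh}
|G(\tau,x,w)|\leq e^{-\tau/\Lambda}\|G(0)\|_0+C_R\int_0^\tau e^{-a/\Lambda}\|G(\tau-a,x-\tilde aw,\cdot)\|_{L^1}^{1/2}\d a+o(1),
\end{equation}
where $\tilde a\geq\frac12\min(a,1)$ does not depend on $(x,w)$.

The image of Lebesgue measure on $\{|w|\leq R\}$ under $w\mapsto x-\tilde aw$ has density at most $C_R(1+a^{-3})$. Integrating \eqref{duh} in $w$ and using dominated convergence in $a$, we get, uniformly in $\tau$,
\[
\sup_x\|G(\tau,x,\cdot)\|_{L^1}\leq C/R+C_Re^{-\tau/\Lambda}\|G(0)\|_0+o(1).
\]
Since $R$ is arbitrary, the left side tends to zero at $\tau=\tau_k-a$ for each fixed $a$. Inserting this in \eqref{duh} shows that $G(\tau_k)\to0$ uniformly for $|w|\leq R$. For $|w|>R$ we have $\jb w^q|G|\leq C/R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main}]
In case (ii), $\K(t)\to5$, so the two cases exclude each other. Suppose that (i) fails. After a shift in time, \eqref{H} holds on $[0,t_{\max})$. Proposition \ref{prop:cauchy} then gives $t_{\max}=\infty$.

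By Lemma \ref{lem:mom}, $\Mo_4\lesssim T^2$. As $T$ has a limit, Corollary \ref{cor:ent}(b) applies for every $\e$ from a late time on. Hence $h\to0$, and $g\to\m M$ in $L^1$ by the Csisz\'ar--Kullback inequality. If $\lim T$ were positive, $W$ would then be bounded below, contradicting \eqref{energy}. So $T\to0$, and $\lambda\to0$ by \eqref{lambda} and Lemma \ref{lem:mom}. Also $\tau\gtrsim\int N\to\infty$.

Since $\lambda\to0$, the temperature changes by a factor $1+o(1)$ on $[t-2/\sqrt{T(t)},t]$. Lemma \ref{lem:pos}, used with the velocity unit $\sqrt{T(t)}$, gives $\nu[g]\gtrsim1$ everywhere for large $t$. Together with $\nu[g]\geq\pi\rho|w|-C$, this gives $\nu[g]\gtrsim\jb w$. By Lemma \ref{lem:sup}, every norm $\|g\|_q$ is bounded. Lemma \ref{lem:unif}, applied on $[\tau/2,\tau]$ with $\tau\to\infty$, proves \eqref{unif}.

Finally, by \eqref{unif} and dominated convergence,
\[
\frac{W}{T^{\frac{3+\g}2}}=\frac18\iint gg_*\frac{1-\re(\sqrt Tr)^2}{T^{\g/2}}\,r^2\d\omega\d x\longrightarrow\frac{\mathfrak a\m^2}4\int MM_*r^{2+\g}\d\omega=\zeta\m^2 .
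\]
The last equality holds because, for each $n$, the variable $r$ is a centred Gaussian of variance $2$. By \eqref{energy}, $\frac{\mathrm d}{\mathrm dt}T^{-\frac{1+\g}2}\to\frac{1+\g}3\zeta\m$, which gives \eqref{haff}.
\end{proof}

\section{Stability and global solutions}\label{sec:stab}

In this section $q=q_0$.

\begin{prop}\label{prop:trap}
For each compact set of positive masses there is $\delta>0$ such that every $f_{\rm in}\in\X$ with mass in this set, $T(0)\leq\delta$ and $\|g(0)-\m M\|_{q+1}\leq\delta$ belongs to $\G$.
\end{prop}

\begin{proof}
Fix $\delta_*$ and $\Lambda$ such that $\|g-\m M\|_q\leq\delta_*$ implies \eqref{H}, $\Mo_4\leq\Lambda T^2$ and $\nu[g]\geq\jb w/\Lambda$. Suppose that the statement fails along a sequence $\delta_k\to0$. The function $\tau\mapsto\|g_k-\m_kM\|_q$ is continuous, so by Theorem \ref{theo:main} it reaches $\delta_*$ at a first time $\tau_k$.

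On $[0,\tau_k]$, \eqref{lambda} and Lemma \ref{lem:sup} bound $\|g_k\|_{q+1}$ uniformly. By dominated convergence $h_k(0)\to0$, and Corollary \ref{cor:ent}(a) gives $\sup_{[0,\tau_k]}h_k\to0$. Lemma \ref{lem:unif} now yields $\|g_k(\tau_k)-\m_kM\|_q\to0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:open}]
(a) Let $f_{\rm in}\in\G$. At some time $t_1$, its solution satisfies the assumptions of Proposition \ref{prop:trap} with $\delta/2$. Let $\tilde f_{\rm in}$ be close to $f_{\rm in}$ in $\|\cdot\|_{q+2}$. As long as $\|\tilde f-f\|_{q+1}\leq1$, estimate \eqref{apriori} bounds $\|\tilde f\|_{q+2}$, and then \eqref{stab} shows that $\|\tilde f-f\|_{q+1}$ is small. So $\tilde f$ exists on $[0,t_1]$, and $\tilde f(t_1)$ is close to $f(t_1)$. The same is true of their masses, mean velocities and temperatures. Proposition \ref{prop:trap} therefore applies to $\tilde f(t_1)$.

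(b) A homogeneous solution has $\K\equiv5$.

(c) Let $F$ be the solution with datum $\kappa f_{\rm in}$. Then $f(t):=\kappa^{-1}F(t/\kappa)$ solves
\[
\partial_tf+\kappa^{-1}v\cdot\nabla_xf=\Q(f,f),\qquad f(0)=f_{\rm in}.
\]
Let $\bar f$ be the homogeneous solution with datum $\bar f_{\rm in}=\int f_{\rm in}\d x$, and put
\[
G(t,x,v):=\exp\Big(-\int_0^t\nu[\bar f]\Big)(f_{\rm in}-\bar f_{\rm in})\Big(x-\frac{tv}\kappa,v\Big),\qquad\tilde f:=\bar f+G .
\]
Duhamel's formula for $\bar f$ shows that $\tilde f\geq0$. The function $\tilde f$ solves the equation for $f$ up to the error
\[
\Xi=\tilde f\,\nu[G]-\Q^+(\tilde f,G)-\Q^+(G,\bar f).
\]

Fix $t>0$. As $\kappa\to0$, $G(t,x,\cdot)$ tends weakly to zero, uniformly in $x$. This follows by approximating $f_{\rm in}-\bar f_{\rm in}$ by trigonometric polynomials in $x$ with zero mean, and applying the Riemann--Lebesgue lemma. As $G$ is bounded and rapidly decaying, it also tends to zero in $\dot H^{-1}_v$.

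The three terms of $\Xi$ therefore tend to zero, uniformly for bounded $v$. For the first this is immediate. For the second we use Lemma \ref{lem:gain}(ii). For the third, the kernels \eqref{kernel}, as functions of $p$, form a relatively compact subset of $L^1_{\rm loc}$. Since $\Xi$ is bounded in every weighted norm, $\int_0^{t_1}\|\Xi\|_{q+1}\d t\to0$ for each $t_1$. As in (a), $f$ exists on $[0,t_1]$ for small $\kappa$, and $\|(f-\tilde f)(t_1)\|_{q+1}\to0$.

By (b), the temperature $\bar T$ of $\bar f$ obeys \eqref{haff}, and $\nu[\bar f]\gtrsim\sqrt{\bar T}$ for large times. Thus $\|G(t)\|_{q+1}\lesssim\exp(-ct^{\g/(1+\g)})$ uniformly in $\kappa$, which decays faster than any power of $\bar T$. Choose first $t_1$ large and then $\kappa$ small. Then $f(t_1)$ satisfies the assumptions of Proposition \ref{prop:trap}, with the $\delta$ associated with $[\m/2,\m]$, where $\m$ is the mass of $f_{\rm in}$.

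Finally let $j=\lfloor1/\kappa\rfloor$. The function $jF(t_1/\kappa+jt,jx,v)$ solves \eqref{BE} on $\T^3$ with datum $j\kappa f(t_1,jx,v)$. Since $\frac12\leq j\kappa\leq1$, this datum lies in $\G$ by Proposition \ref{prop:trap}. The rescaling does not change the contrast, so $\kappa f_{\rm in}\in\G$ by Theorem \ref{theo:main}.
\end{proof}

\appendix

\section{The physical restitution law}\label{app}

For viscoelastic spheres $1-\re(r)\sim\mathfrak ar^{1/5}$ at small impact speeds \cite{SP}. The law used in \cite[Appendix C]{ALT} is defined by
\[
\re(r)+\mathfrak a\,r^{\frac15}\re(r)^{\frac35}=1 .
\]
Differentiation gives
\[
r\re'=-\frac{\re(1-\re)}{3+2\re}<0,\qquad\eta'=\re\,\frac{2+3\re}{3+2\re}>0 .
\]
Hence $J\geq\frac23\re^2$, and $J\to1$ as $r\to0$. At infinity $\re(r)\sim\mathfrak a^{-5/3}r^{-1/3}$, so $\eta\to\infty$ and $\log(1/J)\lesssim\log(2+r)$. Definition \ref{def:e} is thus satisfied with $\g=\frac15$, and \eqref{haff} reads $T(t)\sim(\frac25\zeta\m t)^{-5/3}$.

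\begin{thebibliography}{99}
\bibitem{A} R. Alonso, Existence of global solutions to the Cauchy problem for the inelastic Boltzmann equation with near-vacuum data, \emph{Indiana Univ. Math. J.} 58 (2009).
\bibitem{AL1} R. Alonso, B. Lods, Free cooling and high-energy tails of granular gases with variable restitution coefficient, \emph{SIAM J. Math. Anal.} 42 (2010).
\bibitem{AL2} R. Alonso, B. Lods, Boltzmann model for viscoelastic particles: asymptotic behavior, pointwise lower bounds and regularity, \emph{Comm. Math. Phys.} 331 (2014).
\bibitem{ALT0} R. Alonso, B. Lods, I. Tristani, Fluid dynamic limit of Boltzmann equation for granular hard-spheres in a nearly elastic regime, arXiv:2008.05173.
\bibitem{ALT} R. Alonso, B. Lods, I. Tristani, The hydrodynamic limit of viscoelastic granular gases, arXiv preprint, November 2025.
\bibitem{Ar1} L. Arkeryd, On the Boltzmann equation I, II, \emph{Arch. Rational Mech. Anal.} 45 (1972).
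\bibitem{Ar2} L. Arkeryd, $L^\infty$ estimates for the space-homogeneous Boltzmann equation, \emph{J. Stat. Phys.} 31 (1983).
\bibitem{AEP} L. Arkeryd, R. Esposito, M. Pulvirenti, The Boltzmann equation for weakly inhomogeneous data, \emph{Comm. Math. Phys.} 111 (1987).
\bibitem{BD} F. Bouchut, L. Desvillettes, A proof of the smoothing properties of the positive part of Boltzmann's kernel, \emph{Rev. Mat. Iberoamericana} 14 (1998).
\bibitem{BSSP} N. Brilliantov, C. Salue\~na, T. Schwager, T. P\"oschel, Transient structures in a granular gas, \emph{Phys. Rev. Lett.} 93 (2004).
\bibitem{D} L. Desvillettes, Convergence to equilibrium in large time for Boltzmann and B.G.K. equations, \emph{Arch. Rational Mech. Anal.} 110 (1990).
\bibitem{DV} L. Desvillettes, C. Villani, On the trend to global equilibrium for spatially inhomogeneous kinetic systems: the Boltzmann equation, \emph{Invent. Math.} 159 (2005).
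\bibitem{FMAL} I. Fouxon, B. Meerson, M. Assaf, E. Livne, Formation and evolution of density singularities in hydrodynamics of inelastic gases, \emph{Phys. Rev. E} 75 (2007).
\bibitem{GPV} I. Gamba, V. Panferov, C. Villani, On the Boltzmann equation for diffusively excited granular media, \emph{Comm. Math. Phys.} 246 (2004).
\bibitem{GZ} I. Goldhirsch, G. Zanetti, Clustering instability in dissipative gases, \emph{Phys. Rev. Lett.} 70 (1993).
\bibitem{GLPS} F. Golse, P.-L. Lions, B. Perthame, R. Sentis, Regularity of the moments of the solution of a transport equation, \emph{J. Funct. Anal.} 76 (1988).
\bibitem{Guo} Y. Guo, Decay and continuity of the Boltzmann equation in bounded domains, \emph{Arch. Ration. Mech. Anal.} 197 (2010).
\bibitem{Haff} P. K. Haff, Grain flow as a fluid-mechanical phenomenon, \emph{J. Fluid Mech.} 134 (1983).
\bibitem{IS} C. Imbert, L. Silvestre, Global regularity estimates for the Boltzmann equation without cut-off, \emph{J. Amer. Math. Soc.} 35 (2022).
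\bibitem{Li} P.-L. Lions, Compactness in Boltzmann's equation via Fourier integral operators and applications I, \emph{J. Math. Kyoto Univ.} 34 (1994).
\bibitem{MM} S. Mischler, C. Mouhot, Cooling process for inelastic Boltzmann equations for hard spheres, Part II, \emph{J. Stat. Phys.} 124 (2006).
\bibitem{Mo} C. Mouhot, Quantitative lower bounds for the full Boltzmann equation I, \emph{Comm. Partial Differential Equations} 30 (2005).
\bibitem{PBS} T. P\"oschel, N. Brilliantov, T. Schwager, Long-time behavior of granular gases with impact-velocity dependent coefficient of restitution, \emph{Physica A} 325 (2003).
\bibitem{SP} T. Schwager, T. P\"oschel, Coefficient of normal restitution of viscous particles and cooling rate of granular gases, \emph{Phys. Rev. E} 57 (1998).
\bibitem{Tr} I. Tristani, Boltzmann equation for granular media with thermal force in a weakly inhomogeneous setting, \emph{J. Funct. Anal.} 270 (2016).
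\end{thebibliography}

\end{document}
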